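\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Zeros of large order of Alexander polynomials]{Plane curves whose Alexander polynomial has a zero of large order}
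\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset \Ps^2$ be a reduced curve of degree $d$ with arbitrary singularities, such that every irreducible component of $C$ has degree at most $k$. We show that if $d$ is large with respect to $k$ then every zero of the Alexander polynomial of $C$ has order at most six, unless all components of $C$ lie in members of one pencil of degree at most $k$. For $k\geq 4$ this is optimal: each of the orders $1,\dots,6$ occurs in arbitrarily large degree.

In particular, only finitely many roots of unity occur for conic-line arrangements which do not come from a pencil of lines or of conics.

Moreover, we show that if an arbitrary reduced plane curve has a zero of order at least seven then the sum of the multiplicities of its singular points is bounded linearly in terms of its degree and its geometric genus.
\end{abstract}

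\maketitle

\section{Introduction}\label{secIntro}
Let $C\subset \Ps^2$ be a reduced complex curve of degree $d$, and let $\Delta_C$ be its Alexander polynomial (see Definition~\ref{defAlex}). All zeros of $\Delta_C$ are $d$-th roots of unity. We are interested in their orders when the irreducible components of $C$ have small degree.

The most studied case is that of line arrangements. If $C$ consists of $d\geq 3$ concurrent lines then every $d$-th root of unity is a zero of $\Delta_C$. In all other known examples the zeros have order at most four, and Papadima and Suciu \cite[Conjecture 1.9]{PS} conjectured that no larger prime power occurs as an order. Recently Xie, Yu and Zheng \cite{XYZ} proved that the order is at most five.

Once conics are allowed, both the conjecture and this bound fail. There is an obvious reason for this: a union of $\ell\geq 3$ reduced members of a pencil has every $\ell$-th root of unity as a zero, so pencils of conics give all orders. However, there are also less obvious examples. Dimca, Pokora and Sticlaru \cite{DPS} showed that the Hesse arrangement of twelve conics has zeros of order eight, and that some of its degenerations have zeros of order seven. They concluded that the restriction on the orders is probably special to lines.

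This leaves the question whether the orders are bounded at all for conic-line arrangements which do not come from a pencil of lines or conics. One can ask the same for curves whose components have degree at most $k$. Free quotients of the fundamental groups of the complements of such curves are studied in \cite{CL,Lib}, but we did not find a bound for the orders in the literature for any $k\geq 2$. Our main result gives such a bound. It also shows that the examples of order seven and eight are a phenomenon of low degree.

\begin{theorem}\label{thmIntroA}
There is an absolute constant $c$ with the following property. Let $k\geq 1$ and let $C\subset \Ps^2$ be a reduced curve of degree $d\geq ck^8$, all of whose irreducible components have degree at most $k$. Then one of the following holds:
\begin{enumerate}
\item every zero of $\Delta_C$ has order at most $6$;
\item there is a pencil of curves of degree at most $k$, with irreducible general member, such that every component of $C$ is contained in a member of this pencil.
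\end{enumerate}
\end{theorem}

There is no assumption on the singularities of $C$. The order of a zero divides $d$, so in any degree a curve which is not as in (2) has only zeros of order at most $\max(6,ck^8)$. In Example~\ref{exaSix} we construct curves of arbitrarily large degree, with components of degree at most four, which are not as in (2) and which have a zero of any prescribed order $m\leq 6$. Hence for every $k\geq 4$ the orders which occur in infinitely many degrees outside case (2) are precisely $1,\dots,6$.

We deduce Theorem~\ref{thmIntroA} from an inequality in which the degrees of the components play no role. Let $g$ be the sum of the geometric genera of the components of $C$. Let $\sigma(C)$ be the sum of the multiplicities of $C$ at all points, including the infinitely near ones, which are blown up in its embedded resolution (see Notation~\ref{notCluster}).

\begin{theorem}\label{thmIntroB}
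Let $C\subset \Ps^2$ be a reduced curve of degree $d$ such that $\Delta_C$ has a zero of order at least $7$. Then
\[ \sigma(C)\leq 5400(d+g).\]
In particular, $C$ has a point of multiplicity at least $d^2/(5400(d+g))$.
\end{theorem}

For example, if all components of $C$ are rational then a zero of order at least seven forces a point of multiplicity at least $d/5400$. We prove both theorems for the eigenvalues of the monodromy on cohomology with coefficients in an arbitrary field.

We did not try to optimize the constants. The constant $c$ is effective, but it is too large to yield the complete list of orders for conic-line arrangements. Example~\ref{exaQuad} shows that the exponent $8$ cannot be replaced by a number smaller than $2$. For $k=1$ and coefficients in $\C$ the result of \cite{XYZ} is stronger than ours, and we do not decide whether a line arrangement which is not a pencil can have a zero of order five.

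The proof has three steps. The first follows the strategy of \cite{XYZ}, where a vanishing criterion in terms of an intersection form is played off against Hirzebruch's inequality for line arrangements. In Section~\ref{secGlobal} we prove a version of this criterion for arbitrary curves. We combine it with Langer's orbifold Miyaoka--Yau inequality \cite{Lan}, applied to a partial resolution of the pair $(\Ps^2,\frac13C)$. The outcome is a lower bound for a sum of local invariants $q_p$ of the singular points of $C$.

In Section~\ref{secLocal} we show that $q_p\leq 0$ for a node, and that for every other plane curve singularity $q_p$ is at most a fixed negative multiple of its contribution to $\sigma(C)$. This gives Theorem~\ref{thmIntroB}. In Section~\ref{secPencil} we conclude that many components of $C$ contain only few singular points, and we use these components to construct the pencil. Section~\ref{secExa} contains the examples.

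\section{Calculation of intersection numbers}\label{secGlobal}
In this section we derive two inequalities for $d^2$. The first comes from the zero of the Alexander polynomial, whereas the second holds for every curve.

\begin{notation}
Let $f\in \C[x_0,x_1,x_2]$ be a squarefree form of degree $d$, let $C=V(f)$ and let $U=\Ps^2\setminus C$. Let $C_1,\dots,C_r$ be the irreducible components of $C$. Denote their degrees by $d_i$ and their geometric genera by $g_i$. Put $g=\sum g_i$ and $\gamma=g-r$. For $p\in C_{\sing}$ let $b_p$ be the number of branches of $C$ at $p$. We write $e(\cdot)$ for the topological Euler characteristic.
\end{notation}

\begin{definition}\label{defAlex}
Let $F=\{f=1\}\subset \C^3$ be the Milnor fibre of $f$, and let $h:F\to F$ be multiplication by $\exp(2\pi i/d)$. The \emph{Alexander polynomial} $\Delta_C$ is the characteristic polynomial of $h^*$ on $H^1(F,\C)$.
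\end{definition}

\begin{assumption}\label{assMain}
Until the end of Section~\ref{secPencil} we fix a field $\K$, and we assume that $h^*$ acting on $H^1(F,\K)$ has an eigenvalue in $\K^*$ of multiplicative order $m\geq 7$.
\end{assumption}

Since $h^d$ is the identity, $m$ divides $d$. In particular $d\geq 7$.

\begin{lemma}\label{lemLocSys}
There are an element $\lambda\in \K^*$ of order $m$ and a rank one local system $\cL$ on $U$, with monodromy $\lambda$ around each $C_i$, such that $H^1(U,\cL)\neq 0$.
\end{lemma}
\begin{proof}
Let $M=\C^3\setminus \{f=0\}$ and consider the fibration $f:M\to \C^*$. Let $\K_\lambda$ be the rank one local system on $\C^*$ with monodromy $\lambda$. The Leray spectral sequence gives a surjection
\[ H^1(M,f^*\K_\lambda)\to H^0(\C^*,R^1f_*\K\otimes \K_\lambda).\]
The target is nonzero for $\lambda$ equal to either the given eigenvalue or its inverse. Since $\lambda^d=1$, the local system $f^*\K_\lambda$ is the pullback of a local system $\cL$ on $U$ with the required monodromy. The Gysin sequence of the $\C^*$-bundle $M\to U$ contains
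\[ H^1(U,\cL)\to H^1(M,f^*\K_\lambda)\to H^0(U,\cL)=0.\qedhere\]
\end{proof}

For line arrangements and $\K=\C$ the following result is the criterion of \cite{XYZ}, which is proved there with the Hodge index theorem. See \cite{BDY} for a related statement. We use a Lefschetz-type argument of the kind found in \cite{Nori}, because it works over every field.

\begin{proposition}\label{prpNeg}
Let $X\to \Ps^2$ be a composition of blow-ups of points lying over $C$, such that $D=X\setminus U$ has simple normal crossings. Let $Z$ be a $\Q$-divisor supported on those components of $D$ around which $\cL$ has nontrivial monodromy. Then $Z^2\leq 0$.
\end{proposition}
\begin{proof}
Suppose that $Z^2>0$. Write $Z=Z_+-Z_-$ with $Z_\pm$ effective and without common components. Then $Z_+^2+Z_-^2\geq Z^2>0$, so we may assume that $Z$ is effective and has integral coefficients. By Riemann--Roch $Z$ is big. Hence for large $n$ the linear system $|nZ|$ defines a morphism from $U$ to a projective space with two-dimensional image. For such a morphism from a smooth variety, the preimage of a general hyperplane is irreducible and its fundamental group surjects onto that of the variety \cite[Theorem 1.1]{FL}. Therefore
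\begin{equation}\label{eqnRes} H^1(U,\cL)\to H^1(A\cap U,\cL)\end{equation}
is injective for general $A\in |nZ|$.

Let $j:U\to X$ be the inclusion. A small ball around a point of $\Supp Z$ meets $U$ in a set homotopy equivalent to $S^1$ or $S^1\times S^1$, and $\cL$ is nontrivial on this set. Hence all stalks of $Rj_*\cL$ along $\Supp Z$ vanish. Since $\Supp Z$ is compact we get
\[ \varinjlim H^1(T\cap U,\cL)=\mathbf{H}^1(\Supp Z,Rj_*\cL)=0,\]
where $T$ runs through the open neighbourhoods of $\Supp Z$. So each $\xi\in H^1(U,\cL)$ vanishes on $T\cap U$ for some $T$. Every member of $|nZ|$ sufficiently close to $nZ$ is contained in $T$. From the injectivity of (\ref{eqnRes}) it follows that $\xi=0$. This contradicts Lemma~\ref{lemLocSys}.
\end{proof}

\begin{notation}\label{notCluster}
Starting from $\Ps^2$, blow up repeatedly every point where the strict transform of $C$ is singular or where the reduced total transform does not have normal crossings. In particular, the nodes of $C$ are blown up. Let $\pi:X\to \Ps^2$ be the result and let $\tilde C$ be the strict transform of $C$.

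Let $\cN$ be the set of points which are blown up, and let $\cN_p\subset \cN$ consist of $p\in C_{\sing}$ and the points infinitely near to $p$. For $x\in \cN$ let $\nu_x\geq 1$ be the multiplicity of the strict transform of $C$ at $x$, and let $\epsilon_x\in\{0,1,2\}$ be the number of exceptional curves through $x$. We call $x$ \emph{free} if $\epsilon_x=1$ and a \emph{satellite} if $\epsilon_x=2$. Let $E_x$ and $E_x^*$ be the strict and the total transform of the exceptional curve of $x$. Let $a_x\geq 1$ be the coefficient of $E_x$ in
\[ \pi^*C=\tilde C+\sum_{x\in \cN} \nu_xE_x^*.\]
Finally, put
\[ \sigma_p=\sum_{x\in \cN_p}\nu_x,\qquad I_p=\sum_{x\in \cN_p}\nu_x(\nu_x-1),\qquad \sigma(C)=\sum_{p\in C_{\sing}}\sigma_p.\]
\end{notation}

The adjunction formula for the smooth curve $\tilde C$ reads
\begin{equation}\label{eqnAdj} d^2=3d+2\gamma+\sum_p I_p.\end{equation}

\begin{definition}\label{defW}
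We say that $p\in C_{\sing}$ is \emph{of type} $(\nu,s)$ if $C$ consists at $p$ of $\nu$ smooth branches, two of which have intersection multiplicity $s+1$, while all other pairs of branches are transversal. Define
\[
w_p=\left\{\begin{array}{cl}
0 & \mbox{if } a_x\leq 6 \mbox{ for all } x\in \cN_p,\\[2pt]
\frac{(\nu+2s)^2}{s+1} & \mbox{if } p \mbox{ is of type } (\nu,s)\in\{(3,2),(4,2),(5,1)\},\\[4pt]
\sum_{x\in \cN_p}\nu_x^2 & \mbox{otherwise.}
\end{array}\right.
\]
\end{definition}

If $p$ is of type $(\nu,s)$ then $\cN_p$ is a chain $p=p_0,p_1,\dots,p_s$, in which $p_1,\dots,p_s$ are free of multiplicity two. We have $a_{p_i}=\nu+2i$. Hence the first two cases are disjoint, and by the Cauchy--Schwarz inequality we always have
\begin{equation}\label{eqnW} w_p\leq \sum_{x\in \cN_p}\nu_x^2=I_p+\sigma_p.\end{equation}

\begin{proposition}\label{prpFirst}
We have $3d+2\gamma\leq \sum_p (w_p-I_p)$.
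\end{proposition}
\begin{proof}
For $x\in \cN_p$ put $z_x=0$, $z_x=(\nu+2s)/(s+1)$ or $z_x=\nu_x$, according to the three cases of Definition~\ref{defW}. Let $Z=\pi^*C-\sum z_xE_x^*$. Then $Z^2=d^2-\sum w_p$.

We claim that every $E_x$ in the support of $Z$ has $a_x\leq 6$. In the first case this is clear. In the third case $Z$ contains no exceptional curve over $p$. In the second case the coefficient of $E_{p_s}$ in $Z$ equals $\nu+2s-(s+1)z_p=0$, and $a_{p_i}\leq \nu+2s-2\leq 6$ for $i<s$.

The monodromy of $\cL$ around $E_x$ is $\lambda^{a_x}$, and $\lambda$ has order at least seven. So Proposition~\ref{prpNeg} applies to $Z$ and gives $d^2\leq \sum w_p$. Now use (\ref{eqnAdj}).
\end{proof}

For the second inequality we recall some results of Langer. Let $S$ be a smooth projective surface and let $\Theta=\sum t_iD_i$ be a $\Q$-divisor with $0<t_i\leq 1$, such that $(S,\Theta)$ is log canonical. Let $\Sigma$ be the singular locus of $\Supp \Theta$. Langer attaches to each $y\in \Sigma$ a local analytic invariant $e_{\orb}(y)$ and sets
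\[ e_{\orb}(S,\Theta)=e(S\setminus \Supp \Theta)+\sum_i (1-t_i)e(D_i\setminus \Sigma)+\sum_{y\in \Sigma}e_{\orb}(y).\]
We need the following three facts \cite[Theorem 0.1, (0.2.3) and Lemma 3.3]{Lan}:
\begin{itemize}
\item[(L1)] if a multiple of $K_S+\Theta$ is effective then $(K_S+\Theta)^2\leq 3e_{\orb}(S,\Theta)$;
\item[(L2)] $e_{\orb}(y)\leq \left(1-\frac12\mult_y\Theta\right)^2$;
\item[(L3)] $e_{\orb}(y)=0$ if $\Supp\Theta$ has a node at $y$ and one of the two branches has coefficient $1$.
\end{itemize}
We also use two standard facts. A pair $(S,\Theta)$ is log canonical at $y$ if $\mult_y\Theta\leq 1$, and it is not log canonical at $y$ if $\mult_y\Theta>2$. If $E$ is a smooth curve through $y$ and $\Theta_0$ is effective and does not contain $E$, then $(S,E+\Theta_0)$ is log canonical at $y$ if and only if $(E\cdot \Theta_0)_y\leq 1$. The latter is inversion of adjunction \cite[Theorem 5.50]{KM}.

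\begin{notation}\label{notLC}
Fix a smooth cubic $G$ which meets $C$ in $3d$ distinct points. On any blow-up of $\Ps^2$ with centres over $C_{\sing}$ consider the divisor
\[ \Theta=\tfrac13(\mbox{strict transform of }C)+G+(\mbox{reduced exceptional divisor}).\]
Starting from $\Ps^2$, blow up repeatedly every point where this pair is not log canonical. At such a point $\Supp\Theta$ does not have normal crossings. Hence the centres form a subset $\cN'\subset \cN$, and the process stops with a log canonical pair $(X',\Theta)$.

Let $\cN'_p=\cN'\cap \cN_p$, and let $\Sigma_p\subset X'$ be the set of singular points of $\Supp \Theta$ lying over $p$. Define
\[ q_p=9b_p-27+27\sum_{y\in \Sigma_p}e_{\orb}(y)+\sum_{x\in \cN'_p}(\nu_x+3\epsilon_x-6)^2-\frac32I_p+\frac12w_p.\]
\end{notation}

\begin{proposition}\label{prpGlobal}
We have
\[ -\sum_{p\in C_{\sing}} q_p\leq 81+\frac{45}{2}d+15\gamma.\]
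\end{proposition}
\begin{proof}
In this proof all total transforms are taken on $X'$. The divisor $K_{X'}+G$ is linearly equivalent to $\sum_{x\in \cN'}E_x^*$. Therefore a multiple of $K_{X'}+\Theta$ is effective. The reduced exceptional divisor equals $\sum_{x\in \cN'}(1-\epsilon_x)E_x^*$. So if $H$ is the class of a line then
\[ 3(K_{X'}+\Theta)\sim dH-\sum_{x\in \cN'}(\nu_x+3\epsilon_x-6)E_x^*.\]

Let $C^\circ=C\setminus (C_{\sing}\cup G)$. Then
\[ e(C^\circ)=-2\gamma-3d-\sum_p b_p\quad\mbox{and}\quad e(X'\setminus \Supp\Theta)=3-e(C^\circ)-\#C_{\sing}.\]
By (L3) the points of $C\cap G$ do not contribute to $e_{\orb}(X',\Theta)$. Hence (L1), multiplied by $9$, states that
\[ d^2-\sum_{x\in \cN'}(\nu_x+3\epsilon_x-6)^2\leq 81+27d+18\gamma+\sum_p\Big(9b_p-27+27\sum_{y\in \Sigma_p}e_{\orb}(y)\Big).\]
Using (\ref{eqnAdj}) we can rewrite this as
\[ 0\leq 81+24d+16\gamma+\sum_p\Big(q_p-\frac12(w_p-I_p)\Big).\]
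The result now follows from Proposition~\ref{prpFirst}.
\end{proof}

\section{Calculation of the local contributions}\label{secLocal}
In this section we fix $p\in C_{\sing}$ and bound $q_p$ from above. To do so we distribute $q_p$ over the points of $\cN_p$.

\begin{lemma}\label{lemBranches}
The difference $\nu_p-b_p$ is the sum of the $\nu_x$ over the satellites $x\in \cN_p$.
\end{lemma}
\begin{proof}
The reduced exceptional divisor of $\pi$ over $p$ is $\sum_{x\in \cN_p}(1-\epsilon_x)E_x^*$. It meets $\tilde C$ transversally in $b_p$ points. Hence $b_p=\sum_{x\in\cN_p} (1-\epsilon_x)\nu_x$.
\end{proof}

\begin{notation}
We call $x\in \cN_p\setminus \cN'$ \emph{visible} if $x\neq p$ and all predecessors of $x$ belong to $\cN'$. Such an $x$ is a point of $X'$. Since $(X',\Theta)$ is log canonical we have $\epsilon_x+\nu_x/3\leq 2$, so $x$ is free and $\nu_x\leq 3$.

For $x\in \cN_p$ with $\nu_x=\nu$ define
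\[
\theta_x=\left\{\begin{array}{cl}
\frac14\nu(6-\nu) & \mbox{if } x=p \mbox{ and } p\notin \cN',\\[3pt]
9-\frac32\nu & \mbox{if } x=p \mbox{ and } p\in \cN',\\[3pt]
9-\frac92\nu & \mbox{if } x \mbox{ is free and } x\in \cN',\\[3pt]
\frac34(3-\nu)^2+\nu(\frac32-\nu) & \mbox{if } x \mbox{ is visible},\\[3pt]
\nu(\frac32-\nu) & \mbox{if } x \mbox{ is any other free point},\\[3pt]
-\frac{15}{2}\nu & \mbox{if } x \mbox{ is a satellite.}
\end{array}\right.
\]
\end{notation}

\begin{lemma}\label{lemDistr}
We have
\[ q_p\leq \sum_{x\in \cN_p}\theta_x-\frac12\Big(\sum_{x\in \cN_p}\nu_x^2-w_p\Big)\leq \sum_{x\in \cN_p}\theta_x.\]
\end{lemma}
\begin{proof}
The second inequality is (\ref{eqnW}). For the first one, note that
\[ -\frac32I_p+\frac12\sum_{x\in\cN_p}\nu_x^2=\sum_{x\in \cN_p}\nu_x\Big(\frac32-\nu_x\Big).\]
Assign $\nu_x(\frac32-\nu_x)$ to each $x$. By Lemma~\ref{lemBranches} we can split the term $9b_p-27$ by assigning $9\nu_p-27$ to $p$ and $-9\nu_x$ to each satellite. Assign $(\nu_x+3\epsilon_x-6)^2$ to each $x\in \cN_p'$.

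It remains to treat the local orbifold Euler numbers. If $p\notin \cN'$ then $\Sigma_p=\{p\}$, and (L2) gives $27e_{\orb}(p)\leq 27(1-\nu_p/6)^2$. If $p\in \cN'$ then every $y\in \Sigma_p$ lies on an exceptional curve. So either $e_{\orb}(y)=0$ by (L3), or $y$ is visible and $27e_{\orb}(y)\leq \frac34(3-\nu_y)^2$ by (L2). Assign these upper bounds to $p$ and to $y$, respectively.

The total assigned to $x$ equals $\theta_x$, except when $x$ is a satellite outside $\cN'$. In that case it equals $\theta_x-\nu_x^2$.
\end{proof}

Let $x\in \cN_p$ be free, let $E$ be the exceptional curve through $x$, and let $i_x\geq \nu_x$ be the intersection multiplicity at $x$ of $E$ and the strict transform of $C$. By inversion of adjunction,
\begin{equation}\label{eqnInv} x\in \cN' \mbox{ implies } i_x\geq 4.\end{equation}
We call $x$ \emph{transversal} if $i_x=\nu_x$, and \emph{tangential} otherwise. A transversal point has $\nu_x\geq 2$, because otherwise it would not be blown up. If $x$ is tangential then, after blowing up $x$, the strict transform of $C$ passes through the intersection of $E$ with the new exceptional curve. Hence $x$ is the immediate predecessor of a satellite. In particular, $\cN_p$ contains at least as many satellites as tangential points.

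\begin{lemma}\label{lemTable}
Put $\eta_x=8\theta_x+\nu_x$.
\begin{enumerate}
\item We have $\eta_p\leq 28$. If $\nu_p\geq 7$ then $\eta_p\leq 0$.
\item If $x$ is a satellite then $\eta_x\leq -59$.
\item If $x$ is transversal then $\eta_x\leq 0$. If moreover $\nu_x\geq 3$ then $\eta_x\leq -33$.
\item If $x$ is tangential then $\eta_x\leq 37$. If moreover $\cN_p$ contains only one satellite then $\eta_x\leq 29$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\notin \cN'$ then $\nu_p\leq 6$ and $\eta_p=\nu_p(13-2\nu_p)\leq 21$. If $p\in \cN'$ then $\nu_p\geq 4$ and $\eta_p=72-11\nu_p$. This proves (1). For a satellite we have $\eta_x=-59\nu_x$, which proves (2).

Let $x$ be free. If $x\in \cN'$ then $\eta_x=72-35\nu_x$. If $x$ is visible then $\eta_x=29,0,-33$ for $\nu_x=1,2,3$, respectively. Otherwise $\eta_x=\nu_x(13-8\nu_x)$. Together with (\ref{eqnInv}) this gives (3) and the first part of (4).

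The second part of (4) can fail only if $\nu_x=1$ and $x\in \cN'$. By Noether's formula, $i_x-\nu_x$ is a sum of multiplicities of distinct satellites infinitely near to $x$, each of which is at most $\nu_x$. If $\nu_x=1$ and there is only one satellite then $i_x\leq 2$. So $x\notin \cN'$ by (\ref{eqnInv}).
\end{proof}

\begin{lemma}\label{lemGeneral}
Suppose that one of the following holds:
\begin{enumerate}
\item $\cN_p$ contains a satellite;
\item $\nu_x\geq 3$ for some $x\in \cN_p\setminus\{p\}$;
\item $\nu_p\geq 7$.
\end{enumerate}
Then $q_p\leq -\sigma_p/8$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemDistr} it suffices to show that $\sum \eta_x\leq 0$. Let $t$ be the number of satellites. We apply Lemma~\ref{lemTable}. If $t\geq 2$ then $\sum\eta_x\leq 28+(37-59)t<0$. If $t=1$ then $\sum \eta_x\leq 28+29-59<0$. If $t=0$ then all points other than $p$ are transversal. In case (2) the sum is then at most $28-33$, and in case (3) no summand is positive.
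\end{proof}

\begin{lemma}\label{lemSmall}
Suppose that none of the conditions of Lemma~\ref{lemGeneral} holds. If $p$ is a node then $q_p\leq 0$. Otherwise $q_p\leq -\sigma_p/84$.
\end{lemma}
\begin{proof}
Put $\nu=\nu_p\leq 6$. All branches at $p$ are smooth by Lemma~\ref{lemBranches}. Besides $p$, the set $\cN_p$ consists of $s\geq 0$ transversal points of multiplicity two. So $\sigma_p=\nu+2s$. As there are no satellites, $a_x$ is the sum of the multiplicities of $x$ and its predecessors. In particular $a_x\leq \nu+2s$.

We first check that $p\notin \cN'$. Blow up $p$, and let $E$ be the exceptional curve and $C'$ the strict transform. The pullback of $K_{\Ps^2}+\frac13C$ is the sum of the canonical divisor and $\frac13C'+(\frac{\nu}{3}-1)E$. The latter divisor is at most $\frac13C'+E$, which is log canonical along $E$ by inversion of adjunction. Hence $\cN'_p$ is empty, and Lemma~\ref{lemDistr} gives
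\begin{equation}\label{eqnSmall} q_p\leq -\frac34\nu(\nu-2)-3s+\frac12w_p\leq \frac14\nu(6-\nu)-s.\end{equation}

Suppose first that $w_p=0$. For a node we get $q_p\leq 0$. In all other cases $\nu(\nu-2)+4s\geq \nu+2s$, and therefore $q_p\leq -\frac34\sigma_p$.

Suppose now that $w_p\neq 0$. Then $\nu+2s\geq 7$. Assume that $(\nu,s)$ is not one of $(3,2)$, $(4,2)$, $(5,1)$. For $\nu=2,3,4,5,6$ the smallest possible values of $s$ are then $3,3,3,2,1$. For these values the right hand side of (\ref{eqnSmall}) is at most $-\frac34$, and $\sigma_p\leq 10$. Raising $s$ by one lowers the right hand side by $1$ and raises $\sigma_p$ by $2$. So the claim holds.

In the three remaining cases $\nu+2s\leq 8$. Since some $a_x$ is at least $7$, the points of $\cN_p$ form a chain, so $p$ is of type $(\nu,s)$. The first inequality of (\ref{eqnSmall}) yields
\[
\begin{array}{c|ccc}
(\nu,s)&(3,2)&(4,2)&(5,1)\\ \hline
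\sigma_p&7&8&7\\
w_p&49/3&64/3&49/2\\
\mbox{upper bound for }q_p&-1/12&-4/3&-2
\end{array}
\]
and in each case $q_p\leq -\sigma_p/84$.
\end{proof}

For $\K=\C$ the following result is Theorem~\ref{thmIntroB}.

\begin{theorem}\label{thmGenus}
Let $C\subset\Ps^2$ be a reduced curve satisfying Assumption~\ref{assMain}. Then $\sigma(C)\leq 5400(d+g)$, and $C$ has a point of multiplicity at least $d^2/(5400(d+g))$.
\end{theorem}
\begin{proof}
Let $\delta$ be the number of nodes of $C$, and let $\sigma'$ be the sum of the $\sigma_p$ over the other singular points. Proposition~\ref{prpGlobal} and Lemmas~\ref{lemGeneral} and~\ref{lemSmall} give
\[ \sigma'\leq 84\Big(81+\frac{45}{2}d+15\gamma\Big)\leq 84(32d+15g),\]
where we used $\gamma\leq g-1$ and $d\geq 7$.

A node has $w_p-I_p=-2$, and $3d+2\gamma\geq 3d-2r>0$. Hence Proposition~\ref{prpFirst} and (\ref{eqnW}) imply $2\delta\leq \sigma'$. Therefore $\sigma(C)=2\delta+\sigma'\leq 2\sigma'\leq 5400(d+g)$.

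If $\mu$ is the largest multiplicity of a point of $C$ then (\ref{eqnAdj}) yields
\[ d^2\leq 3(d+g)+(\mu-1)\sigma(C)\leq 5400\mu(d+g).\qedhere\]
\end{proof}

\section{Construction of the pencil}\label{secPencil}
In this section we assume in addition that $d_i\leq k$ for all $i$. All implied constants are absolute.

\begin{notation}
For $x\in \cN$ let $\nu_{i,x}$ be the multiplicity at $x$ of the strict transform of $C_i$. Put $\beta=10800k^2$. We call $C_i$ \emph{light} if $\sum_x \nu_{i,x}\leq \beta$. A light component contains at most $\beta$ singular points of $C$.
\end{notation}

\begin{lemma}\label{lemLight}
There are at least $d/(2k^2)$ light components of the same degree.
\end{lemma}
\begin{proof}
We have $d_i+g_i\leq d_i^2\leq kd_i$. Hence $\sum_{i,x}\nu_{i,x}=\sigma(C)\leq 5400kd$ by Theorem~\ref{thmGenus}. So at most $d/(2k)$ components are not light, and the light components have total degree at least $d/2$. Now use that $1+2+\dots+k\leq k^2$.
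\end{proof}

The counting argument in the next proof is a variant, for vectors, of Deza's theorem on families of sets with constant pairwise intersection size \cite{Deza}.

\begin{lemma}\label{lemSunflower}
Suppose that $C$ has $n\geq 4\beta^2+2$ light components of the same degree. Then at least $n-4\beta^2$ of them are members of one pencil.
\end{lemma}
\begin{proof}
Say these components are $C_1,\dots,C_n$, of degree $\ell$ and with equations $f_1,\dots,f_n$. Consider the vectors $v_i=(\nu_{i,x})_x\in \Z^{\cN}$. The strict transforms of the $C_i$ on $X$ are disjoint, so $v_i\cdot v_j=\ell^2$ for $i\neq j$. Moreover,
\[ v_i\cdot v_i=\sum_x\nu_{i,x}(\nu_{i,x}-1)+\sum_x\nu_{i,x}\leq \ell^2+\beta.\]

Fix $x$ with $\nu_{1,x}>0$. Choose a maximal family of disjoint pairs $(i,j)$ in $\{2,\dots,n\}$ with $\nu_{i,x}>\nu_{j,x}$, and let $t$ be the number of pairs. The corresponding vectors $v_i-v_j$ are mutually orthogonal and have squared length at most $2\beta$. The $x$-coordinate of their sum is at least $t$. Hence $t^2\leq 2\beta t$, so $t\leq 2\beta$. By maximality, $\nu_{j,x}$ is independent of $j\geq 2$ once we discard the at most $4\beta$ indices in these pairs.

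There are at most $\beta$ such points $x$, so altogether we discard at most $4\beta^2$ indices. We may assume that the index $2$ remains. By Noether's formula, the remaining $C_j$ with $j\geq 2$ all have the same intersection multiplicity with any given branch of $C_1$. So $f_j/f_2$ has neither zeros nor poles on the normalization of $C_1$, and it equals a constant $c_j$ there. Then $f_1$ divides $f_j-c_jf_2$. Comparing degrees, we see that $f_j$ is a linear combination of $f_1$ and $f_2$.
\end{proof}

\begin{notation}
Let $\cP$ be a pencil spanned by two reduced and irreducible curves of the same degree, which is at most $k$. Its general member is irreducible. Let $Y\to \Ps^2$ be the minimal resolution of its base points, which consists of at most $k^2$ blow-ups, and let $\varphi:Y\to \Ps^1$ be the induced fibration. An irreducible curve is \emph{horizontal} if $\varphi$ is not constant on it.
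\end{notation}

\begin{lemma}\label{lemFibres}
Let $W\subset \Ps^2$ be a possibly empty reduced curve of degree $w$, all of whose components are horizontal. Let $\Gamma\subset Y$ be the union of the strict transform $\tilde W$ of $W$ and the horizontal exceptional curves. Then for all but $O(k^2+w^2)$ reduced and irreducible members of $\cP$ the following holds: the strict transform of the member is a smooth fibre of $\varphi$, and it meets $\Gamma$ transversally and only in smooth points of $\Gamma$.
\end{lemma}
\begin{proof}
At most $k^2$ fibres contain an exceptional curve. Let $\Phi$ be a general fibre. Then
\[ \sum_{t\in \Ps^1}\big(e(\varphi^{-1}(t))-e(\Phi)\big)=e(Y)-2e(\Phi)\leq 3+3k^2.\]
Each summand is non-negative, and it is positive if the fibre is reduced and singular \cite[Section III.11]{BHPV}. So there are $O(k^2)$ such fibres.

By B\'ezout's theorem, $W$ has at most $kw$ branches at base points of $\cP$, and a general member of $\cP$ has at most $k^2$ such branches. It follows that $\Gamma$ has at most $w^2+kw+k^2$ singular points, and that $\Gamma\cdot \Phi\leq kw+k^2$. By the Riemann--Hurwitz formula, $\varphi$ has at most $w^2+2\Gamma\cdot\Phi$ ramification points on the normalization of $\Gamma$. It remains to discard the fibres through these singular points and ramification points.
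\end{proof}

We can now prove Theorem~\ref{thmIntroA}, in a slightly more precise form.

\begin{theorem}\label{thmMain}
There is an absolute constant $c$ with the following property. Let $C\subset\Ps^2$ be a reduced curve of degree $d\geq ck^8$ whose components have degree at most $k$. Suppose that $C$ satisfies Assumption~\ref{assMain}. Then there is a pencil $\cP$ of degree at most $k$, with irreducible general member, such that every component of $C$ is contained in a member of $\cP$.

Moreover, on the complement of finitely many members of $\cP$ the local system $\cL$ is the pullback of a local system on an open subset of $\Ps^1$.
\end{theorem}
\begin{proof}
Take $c$ large. By Lemmas~\ref{lemLight} and~\ref{lemSunflower} there is a pencil $\cP$ of degree at most $k$ which has at least $\frac{c}{2}k^6-4\beta^2$ light components of $C$ among its members.

If $C$ has at most $\beta$ horizontal components then let $W$ be their union. Otherwise let $W$ be the union of $\beta+1$ of them. Then $\deg W=O(k^3)$, so Lemma~\ref{lemFibres} has $O(k^6)$ exceptions. Since $c$ is large, some light component $C_i\in \cP$ is not an exception. Let $\Phi\subset Y$ be its strict transform.

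Each component of $\tilde W$ meets $\Phi$. The points of intersection are smooth points of $\Gamma$, and $\Phi$ is a complete fibre. So these points lie on no exceptional curve, and different components of $W$ give different singular points of $C$ on $C_i$. As $C_i$ is light, $W$ has at most $\beta$ components. Hence $W$ is the union of all horizontal components of $C$.

The base points of $\cP$ lie on $C$, so we may view $U$ as a subset of $Y$. In a neighbourhood of $\Phi$ its complement is $\Phi\cup \Gamma$, which has normal crossings there. By blowing up points outside $\Phi$ we obtain a surface as in Proposition~\ref{prpNeg}. On this surface we still have $\Phi^2=0$, and $\cL$ has monodromy $\lambda\neq 1$ around $\Phi$ and around each component of $\tilde W$. If $W$ were not empty then $\Phi\cdot \tilde W>0$, and $(a\Phi+\tilde W)^2>0$ for large $a$. This contradicts Proposition~\ref{prpNeg}. So $C$ has no horizontal components, which proves the first statement.

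Let $T\subset \Ps^1$ be a Zariski open set such that $U_T=U\cap\varphi^{-1}(T)\to T$ is a locally trivial fibration with connected fibres. Over a small punctured disc around $\varphi(\Phi)$ the set $U$ is the product of this punctured disc and $\Phi\setminus \Gamma$. The monodromy of $\cL$ along the first factor is $\lambda\neq 1$, so $\cL$ has no cohomology on this product. Therefore $H^1(U,\cL)$ restricts to zero on some fibre $\Phi'$ of $U_T\to T$.

Suppose that $\cL$ is nontrivial on $\Phi'$. Then $H^0(\Phi',\cL)=0$, and $H^1(U_T,\cL)\to H^1(\Phi',\cL)$ is injective by the Leray spectral sequence. The map $H^1(U,\cL)\to H^1(U_T,\cL)$ is injective as well, because $\pi_1(U_T)\to\pi_1(U)$ is surjective. This gives $H^1(U,\cL)=0$, a contradiction. Hence $\cL$ is trivial on the fibres of $U_T\to T$, and it descends to $T$.
\end{proof}

\section{Examples}\label{secExa}
Both examples rely on the following well-known observation. Suppose that $f=\Psi(u,v)$, where $u$ and $v$ are algebraically independent forms and $\Psi$ is squarefree and weighted homogeneous for the weights $\deg u$ and $\deg v$. Then $(u,v)$ maps $F$ dominantly to the Milnor fibre $\{\Psi=1\}$, and this map commutes with the monodromy. A dominant morphism of smooth connected varieties is injective on $H^1(-,\C)$. So the characteristic polynomial of the monodromy of $\Psi$ divides $\Delta_C$.

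We first show that the bound six is optimal. The idea of pulling back a configuration of elliptic curves on an abelian surface under multiplication by $n$ goes back to Hirzebruch \cite{Hir}.

\begin{example}\label{exaSix}
Let $E$ be the smooth projective model of $v^2=1-s^4$, with origin $(s,v)=(0,1)$. The automorphism $\iota(s,v)=(is,v)$ fixes the origin and satisfies $\iota^2=-1$. The two zeros and the two poles of $s$ are fixed by $\iota^2$, so they are the $2$-torsion points of $E$. The covering involution of $s:E\to \Ps^1$ is $P\mapsto P_0-P$, where $P_0=(0,-1)$.

Let $n\geq 3$ be odd. Multiplication by $n$ commutes with this involution. Hence there is a rational function $R=A/B$ of degree $n^2$, with $A$ and $B$ coprime polynomials, such that
\[ s(nP)=R(s(P)).\]
All zeros and poles of $s(nP)$ are simple, and $R(\infty)=\infty$. So $A$ and $B$ are squarefree, of degree $n^2$ and $n^2-1$.

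Consider the pencil of plane curves of degree $2n^2-1$ spanned by $A(x)B(y)$ and $B(x)A(y)$. It has no fixed components, and no member contains the line at infinity. The two generators are reduced unions of lines. For $a\in\{0,1,2,3\}$ the member
\[ A(x)B(y)=i^aB(x)A(y)\]
is reduced as well, since it has no factor depending only on $y$ and has simple roots in $x$ for general $y$. The equation $R(s(P))=i^aR(s(Q))$ holds if and only if
\[ nP=n\iota^aQ\quad\mbox{or}\quad nP=P_0-n\iota^aQ.\]
Hence each component of this member is the image under $(s,s)$ of a translate of the graph of $\pm\iota^a$. Such an image has degree at most two in each of $x$ and $y$. In this way we find six reduced members all of whose components have degree at most four.

Let $\ell\in\{3,4,5,6\}$, and let $C$ be the union of $\ell$ of these six members, including the two generators. The observation above, with $\Psi$ a product of $\ell$ linear forms, shows that
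\[ (t-1)(t^\ell-1)^{\ell-2} \mbox{ divides } \Delta_C.\]
So every order $m\leq 6$ occurs.

The curve $C$ contains $2n^2-1\geq 17$ lines of the form $x=\mathrm{const}$, and as many of the form $y=\mathrm{const}$. Suppose that all of them are contained in members of a pencil of degree at most $k$ without fixed components. A line $L$ of the first kind lies in the same member as at most $k-1$ lines of the second kind. The other lines of the second kind meet $L$ in distinct base points, and $L$ contains at most $k$ base points. Hence $n^2\leq k$. So for fixed $k\geq 4$ and large $n$ we are not in case (2) of Theorem~\ref{thmIntroA}.

These curves have at least $(2n^2-1)^2$ singular points, whereas $d+g=O(n^2)$. Therefore the number $7$ in Theorem~\ref{thmIntroB} cannot be lowered either, whatever constant is used.
\end{example}

The second example shows that the lower bound on $d$ in Theorem~\ref{thmIntroA} has to grow at least quadratically with $k$.

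\begin{example}\label{exaQuad}
Let $n\geq 3$ and put $z=1+y(x^n-1)$. Consider the polynomial $P=(z^n-1)/(x^n-1)$ of degree $n^2$. If $\zeta$ runs through the $n$-th roots of unity then
\[ P=y\prod_{\zeta\neq 1}(z-\zeta)\quad\mbox{and}\quad P-1=\frac{z^n-x^n}{x^n-1}=-\prod_{\zeta}\Big(1+y\,\frac{x^n-1}{1-\zeta x}\Big).\]
All these factors are irreducible and distinct, and they have degree at most $k=n+1$. Let $C$ be the projective closure of $P(P-1)=0$. It has degree $d=2n^2=2(k-1)^2$.

If $\bar P$ is the homogenization of $P$ with respect to $x_0$ then $C$ is given by
\[ (2\bar P-x_0^{n^2})^2-x_0^{d}=0.\]
The observation above, with $\Psi=u^2-v^d$, shows that $(t^d-1)/(t+1)$ divides $\Delta_C$. In particular $\Delta_C$ has a zero of order $2(k-1)^2$.

Suppose that all components of $C$ are contained in members of a pencil of degree at most $k$. The $n-1\geq 2$ curves $z=\zeta$ with $\zeta\neq 1$ have degree $k$, so this must be the pencil of level curves of $z$. However, on each component of $P=1$ we have $z=\zeta x$ for some $\zeta$, and $x$ is not constant there. So $C$ is not as in case (2) of Theorem~\ref{thmIntroA}.

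We conclude that for $k\geq 4$ the largest order of a zero, among all curves with components of degree at most $k$ which are not as in case (2), lies between $2(k-1)^2$ and $ck^8$.
\end{example}

\end{document}
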